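\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\af}{\mathfrak{a}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\kf}{\mathfrak{k}}
\newcommand{\mf}{\mathfrak{m}}
\newcommand{\nf}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\tf}{\mathfrak{t}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\e}{\epsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title[Commutative rings of invariant differential operators]
{A short classification of vector bundles with commuting invariant
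differential operators on Hermitian symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Van Haastrecht, Zhang and Zhao have studied the homogeneous vector
bundles on a Hermitian symmetric space $G/K$ whose invariant
differential operators commute. We give a short proof of their main
theorem. Most of their branching computations are replaced by one
inequality for the number of irreducible components of
$V_\tau\otimes\p^+$. Their list needs a correction for $E_{6(-14)}$:
the half-spin representations of $Spin(10)$ must be replaced by the
spaces of spherical harmonics. We also prove the Weyl group invariance
of the eigenvalues directly.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper concerns the ring $\mathcal D^G(G/K,V_\tau)$ of invariant
differential operators on the bundle $G\times_K V_\tau$. Here $G/K$ is
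an irreducible Hermitian symmetric space of non-compact type and
$(V_\tau,\tau)$ is an irreducible representation of $K$. By a theorem of
Deitmar \cite{De}, the ring is commutative exactly when $\tau$ is
multiplicity-free under the centralizer $M\subset K$ of a Cartan
subspace $\af$. Van Haastrecht, Zhang and Zhao \cite{HZZ} list these
$\tau$ by a separate branching analysis for each of the six families of
groups, and then study the eigenvalues of the operators. We shall prove
their theorem, with one entry of the list corrected, by a much shorter
argument.

\subsection{Main results and methods}

The notation in the following statement is explained in
Section~\ref{notation}.

\begin{theorem}\label{main}
\textup{(Theorem \ref{list}, Proposition \ref{unique}, Theorem
\ref{eigen})}

\textup{(1)} The representations $\tau$ with $\tau|_M$
multiplicity-free are exactly those of Theorem~\ref{list}.

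\textup{(2)} For such a $\tau$ and every irreducible
finite-dimensional representation $W_\lambda$,
\[
\dim\Hom_G\bigl(W_\lambda,C^\infty(G/K,V_\tau)\bigr)\le 1 .
\]

\textup{(3)} For such a $\tau$, let $D\in\mathcal D^G(G/K,V_\tau)$.
There are polynomials $\omega(D)(\sigma,\cdot)$ on $(\af^\C)'$, one for
each irreducible $\sigma\subset\tau|_M$, such that $D$ acts on every
$W_\lambda\subset C^\infty(G/K,V_\tau)$ by the scalar
$\omega(D)(\sigma_\lambda,-\lambda|_\af)$. These eigenvalues determine
the polynomials $\omega(D)(\sigma_\lambda,\cdot)$ uniquely. For all
$\sigma\subset\tau|_M$,
\[
\omega(D)(\sigma,\nu+\rho)=\omega(D)(s\cdot\sigma,s\cdot\nu+\rho),
\qquad \nu\in(\af^\C)',\ s\in W .
\]
\end{theorem}

The main point is part (1), and the idea is as follows. In rank at
least two, $M$ can be chosen to fix both the highest weight vector of
$\p^+\otimes\p^-$ and a coroot which acts on that vector by $2$. If
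$\End_M V_\tau$ is commutative, every $K$-map
$\p^+\otimes\p^-\to\End V_\tau$ must therefore kill the vector. The rest
of $\p^+\otimes\p^-$ embeds in $\kf^\C$, and we obtain
\[
\#\{\text{components of }V_\tau\otimes\p^+\}
\le 1+\#\{\text{non-zero Dynkin labels of }\tau\}.
\]
This inequality is proved without distinguishing cases and without
computing $M$. It can be solved on the Dynkin diagram, and outside type
A its solutions are exactly the representations in the list. Type A
needs one further short lemma on interlacing.

Besides standard structure theory, the proof of (1) uses only the
tensor product formula of Parthasarathy, Ranga Rao and Varadarajan and
the one-step branching rules for unitary and orthogonal groups. The
classifications of Howe \cite{Ho} and Stembridge \cite{St}, on which
\cite{HZZ} relies, are not needed. Nor is the determination of $M$ for
the exceptional groups. Parts (2) and (3) are proved without induced
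representations and without the theorem of Lepowsky \cite{Le} quoted in
\cite{HZZ}.

For $E_{6(-14)}$ the list printed in \cite[Theorem 3.1]{HZZ} is not
correct. Its two half-spin representations are not multiplicity-free,
and it omits an infinite family which is; see Remark~\ref{correction}.

\subsection{Related results and questions}

He, Nishiyama, Ochiai and Oshima \cite{HNOO} classified, for all
symmetric pairs, the parabolic subgroups of $K^\C$ that are spherical in
$G^\C$; see also Pezzini and van Pruijssen \cite{PP}. This accounts for
the highest weights all of whose multiples are multiplicity-free under
$M$, so we claim no novelty for the infinite families in the list. It
does not decide the question for an individual $\tau$. According to
\cite{HZZ}, parts of the classification were also found by Lee and
Pand\v zi\'c.

Several of our ingredients are classical. The decomposition of
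$\p^+\otimes\p^-$ is well known and is related to Kostant's description
of $\bigwedge^2\g^\C$ \cite{Ko}. The argument for (2) is the usual one
with $N$-fixed vectors; compare \cite[Section 8.5]{Wa}. The invariance
in (3) is due to Lepowsky \cite{Le}, and we obtain it by the orbital
integral argument that Harish-Chandra used for spherical functions
\cite{HC}. Our contribution is the inequality above and its use for the
classification. It is natural to ask whether it has an analogue for
non-Hermitian symmetric spaces.

\subsection{List of notation and symbols}\label{notation}

\begin{enumerate}
\item $G$: a connected simple Hermitian Lie group of real rank $r$ with
finite center. $K$: a maximal compact subgroup. We write $\g=\kf+\p$,
$\g^\C=\p^-+\kf^\C+\p^+$ and $\kf=\R Z\oplus\kf_1$, where
$\kf_1=[\kf,\kf]$ and $Z$ acts on $\p^\pm$ by $\pm i$.

\item $G=NAK$: an Iwasawa decomposition, with $A=\exp\af$. The half sum
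of the roots of $\af$ in $\nf$, with multiplicities, is $\rho$, and
$a^\kappa=e^{\kappa(\log a)}$.

\item $M$, $M'$: the centralizer and the normalizer of $\af$ in $K$. An
element $s=wM$ of $W=M'/M$ acts by $s\cdot\nu=\nu\circ\Ad(w^{-1})$ and
$(s\cdot\sigma)(m)=\sigma(w^{-1}mw)$.

\item $W_\lambda$: an irreducible finite-dimensional representation of
$G$, or equivalently of its complexification $G^\C$. Its highest weight
$\lambda$ is taken on a Cartan subalgebra containing $\af$, for an order
compatible with $\nf$. The space $W_\lambda^N$ of $N$-fixed vectors is
an irreducible $M$-module $\sigma_\lambda$, on which $\af$ acts by
$\lambda|_\af$ \cite[Section 8.5]{Wa}.

\item $C^\infty(G/K,V_\tau)$: the smooth sections of
$G\times_KV_\tau$, viewed as maps $f:G\to V_\tau$ with
$f(gk)=\tau(k)^{-1}f(g)$.
\end{enumerate}

\section{Preliminaries}

\subsection{Roots of a Hermitian symmetric pair}

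Let $\tf\subset\kf$ be a Cartan subalgebra. Order the roots of $\g^\C$
so that the set $\Delta_n^+$ of weights of $\p^+$ consists of positive
roots. There is one non-compact simple root $\alpha_0$, and the others,
$\alpha_1,\dots,\alpha_\ell$, are the simple roots of $\kf^\C$. The set
$\Delta_n^+$ consists of the roots in which $\alpha_0$ has coefficient
one. The $K$-module $\p^+$ is irreducible and dual to $\p^-$. Its lowest
weight is $\alpha_0$ and its highest weight is the highest root
\[
\gamma=\alpha_0+n_1\alpha_1+\dots+n_\ell\alpha_\ell,\qquad n_i\ge1 .
\]
Since $\gamma$ is long and dominant,
\begin{equation}\label{zero-one}
\langle\delta,\gamma^\vee\rangle\in\{0,1\}
\quad\text{for every positive root }\delta\ne\gamma .
\end{equation}
We choose root vectors $X_\delta$ so that $X_\beta+X_{-\beta}\in\p$ and
$[X_\beta,X_{-\beta}]=\beta^\vee$ for $\beta\in\Delta_n^+$.

The restriction $\tau|_M$ is multiplicity-free if and only if
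$\End_MV_\tau$ is commutative. The center of $K$ acts trivially on
$\End V_\tau$, and all Cartan subspaces are conjugate under $K$. So the
condition depends only on $\g$ and $\tau|_{\kf_1}$. We may therefore
choose $\af$ freely, pass to finite covers, and disregard characters.

\subsection{Tensor products and branching rules}

Let $V_\mu$ be the irreducible $K$-module with highest weight $\mu$ and
Dynkin labels $m_i=\langle\mu,\alpha_i^\vee\rangle$, $1\le i\le\ell$.
Let $E$ be a finite-dimensional $K$-module with weight spaces $E_\beta$.
The formula of \cite{PRV}, also due to Kostant (see
\cite[Theorem 3.1]{Kh}), says that the multiplicity of $\mu+\beta$ as a
highest weight in $V_\mu\otimes E$ is
\begin{equation}\label{prv}
\dim\{e\in E_\beta : X_{\alpha_i}^{m_i+1}e=0\ \text{ for }
1\le i\le\ell\}.
\end{equation}

We also use two classical rules \cite[Section 8.1]{GW}. The
representation $\pi_p^\mu$ of $U(p)$ with highest weight
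$\mu=(\mu_1,\dots,\mu_p)$ restricts to $U(1)\times U(p-1)$ as
\begin{equation}\label{interlace}
\bigoplus_{\eta\prec\mu}z^{|\mu|-|\eta|}\otimes\pi_{p-1}^\eta .
\end{equation}
Here $|\mu|=\sum\mu_i$, and $\eta\prec\mu$ means
$\mu_1\ge\eta_1\ge\mu_2\ge\dots\ge\eta_{p-1}\ge\mu_p$. The restriction
of an irreducible representation from $\so(n)$ to $\so(n-1)$ is
multiplicity-free. For $n=2\ell$ the highest weights $\eta$ of its
components satisfy
$\mu_1\ge\eta_1\ge\mu_2\ge\dots\ge\eta_{\ell-1}\ge|\mu_\ell|$.

\section{Commutativity of $\mathcal D^G(G/K,V_\tau)$ and the list of
representations}

\begin{theorem}\label{list}
The restriction $\tau|_M$ is multiplicity-free if and only if $\tau$ is
a character or $\tau|_{\kf_1}$ is one of the following.
\begin{enumerate}
\item Type A, $\g=\su(r+b,r)$, $\kf_1=\su(r+b)\oplus\su(r)$.
\begin{enumerate}
\item $r=1$: any irreducible representation.
\item $r=2$: trivial on one summand, and of highest weight
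$(m,\dots,m,0,\dots,0)$ on the other.
\item $r\ge3$: trivial on one summand, and $S^m(\C^p)$, its dual, or
$\bigwedge^j\C^p$ on the other summand $\su(p)$.
\end{enumerate}
\item Type C, $\g=\mathfrak{sp}(n,\R)$, $\kf_1=\su(n)$: an exterior
power $\bigwedge^j\C^n$.
\item Type D, $\g=\so^*(2n)$, $n\ge4$, $\kf_1=\su(n)$: a symmetric power
$S^m(\C^n)$ or its dual.
\item Type BD, $\g=\so(n,2)$, $n\ge5$, $\kf_1=\so(n)$: for odd $n$, the
spin representation; for even $n$, the representation of highest weight
$(a,\dots,a,\pm a)$, where $2a$ is a positive integer.
\item Type $E_6$, $\g=\mathfrak e_{6(-14)}$, $\kf_1=\so(10)$: the space
$\mathcal H^m(\C^{10})$ of harmonic polynomials of degree $m$, for any
$m\ge1$.
\item Type $E_7$, $\g=\mathfrak e_{7(-25)}$: no further representation.
\end{enumerate}
\end{theorem}

Every simple Hermitian Lie algebra is isomorphic to one of these. We
first prove the inequality and solve it, then finish type A, and finally
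check that the remaining representations in the list are
multiplicity-free.

\subsection{The number of components of $V_\tau\otimes\p^+$}

Let $m_1,\dots,m_\ell$ be the Dynkin labels of $\tau$, and put
$I=\{i:m_i>0\}$. Call $\beta\in\Delta_n^+$ \emph{admissible} if
\[
\beta+(m_i+1)\alpha_i\ \text{ is not a root for any }1\le i\le\ell .
\]
By \eqref{prv}, $V_\tau\otimes\p^+$ is multiplicity-free, with one
component for each admissible root. Let $d(\tau)$ be the number of these
roots.

\begin{lemma}\label{pp}
The $K$-module $\p^+\otimes\p^-$ is multiplicity-free. Each of its
components occurs in $\kf^\C$, except possibly, when
$(\gamma,\alpha_0)=0$, the one generated by
$X_\gamma\otimes X_{-\alpha_0}$.
\end{lemma}

\begin{proof}
Apply \eqref{prv} with $\mu=\gamma$ and $E=\p^-$. The highest weights
occur once each and have the form $\gamma-\beta$, where
$\beta\in\Delta_n^+$ and
\begin{equation}\label{star}
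\beta-\alpha_i\ \text{ is not a root if $i\ge1$ and }(\gamma,\alpha_i)=0 .
\end{equation}
The root $\beta=\gamma$ gives the trivial module, which occurs in
$\kf^\C$ as $\C Z$. By \eqref{zero-one} there are two other
possibilities.

If $\langle\beta,\gamma^\vee\rangle=0$, then $\gamma$ is orthogonal to
every simple root occurring in $\beta$. So \eqref{star} says that
$\beta$ is the lowest weight $\alpha_0$ of $\p^+$. This is the excepted
component.

If $\langle\beta,\gamma^\vee\rangle=1$, then $\alpha=\gamma-\beta$ is a
positive compact root with $\langle\alpha,\gamma^\vee\rangle=1$. Suppose
that $\alpha+\alpha_i$ is a root for some $i\ge1$. Then
$(\gamma,\alpha_i)=0$ by \eqref{zero-one}, and
$\beta-\alpha_i=\gamma-(\alpha+\alpha_i)$ is a root because
$(\gamma,\alpha+\alpha_i)>0$. This contradicts \eqref{star}. Hence
$X_\alpha$ is a highest weight vector in $\kf^\C$.
\end{proof}

\begin{proposition}\label{key}
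If $\tau|_M$ is multiplicity-free, then
\begin{equation}\label{ineq}
d(\tau)\le 1+|I| .
\end{equation}
\end{proposition}

\begin{proof}
We have
\[
d(\tau)=\dim\End_K(V_\tau\otimes\p^+)
=\dim\Hom_K(\p^+\otimes\p^-,\End V_\tau).
\]
Suppose that $(\gamma,\alpha_0)=0$. Since $\gamma$ is long,
$\gamma\pm\alpha_0$ are not roots. Thus $X_\gamma+X_{-\gamma}$ and
$X_{\alpha_0}+X_{-\alpha_0}$ commute, and we may choose $\af$ to contain
them. As $M$ preserves $\p^\pm$, it fixes $X_{\pm\gamma}$ and
$X_{\pm\alpha_0}$, and hence also $\gamma^\vee$. Let
$\Phi:\p^+\otimes\p^-\to\End V_\tau$ be a $K$-map and put
$T=\Phi(X_\gamma\otimes X_{-\alpha_0})$. Both $T$ and
$\tau(\gamma^\vee)$ lie in the commutative algebra $\End_MV_\tau$, so
\[
0=[\tau(\gamma^\vee),T]=\langle\gamma-\alpha_0,\gamma^\vee\rangle T=2T .
\]
Thus $\Phi$ vanishes on the excepted component of Lemma~\ref{pp}.
Whether or not $(\gamma,\alpha_0)=0$, the lemma now gives
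\[
d(\tau)\le\dim\Hom_K(\kf^\C,\End V_\tau)
=\dim\Hom_K(V_\tau,V_\tau\otimes\kf^\C).
\]
Since $(\operatorname{ad}X_{\alpha_i})^2$ kills $\tf^\C$, formula
\eqref{prv} identifies the last number with
\[
\dim\{H\in\tf^\C:\alpha_i(H)=0\text{ for all }i\ge1\text{ with }m_i=0\}
=1+|I| .\qedhere
\]
\end{proof}

\subsection{The solutions of the inequality}

\begin{lemma}\label{solve}
Assume \eqref{ineq}. In type A, $\tau$ is trivial on one of the two
summands of $\kf_1$. In the other types, $\tau$ is a character or is
listed in Theorem~\ref{list}.
\end{lemma}

\begin{proof}
\emph{Case 1: all roots of $\g^\C$ have the same length.} Define the
\emph{shape} of a root in $\Delta_n^+$ to be the vector of its
coefficients at the $\alpha_i$, $i\in I$. A root $\beta\in\Delta_n^+$ of
maximal height for its shape is admissible. Indeed, $\beta+\alpha_i$ is
not a root if $m_i=0$, by maximality, and $\beta+k\alpha_i$ is never a
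root for $k\ge2$. So there are at most $1+|I|$ shapes.

On the other hand, we can go from $\alpha_0$ to $\gamma$ inside
$\Delta_n^+$ by adding one simple root at a time. On the way we meet an
increasing sequence of $1+\sum_{i\in I}n_i$ shapes. It follows that
$n_i=1$ for all $i\in I$ and that this sequence contains every shape. In
particular, any two shapes are comparable coefficientwise.

The sum of the simple roots along the path from $\alpha_0$ to $\alpha_i$
in the Dynkin diagram belongs to $\Delta_n^+$. Comparing the shapes of
these sums for $i\in I$, we see that \emph{all nodes in $I$ lie on one
path starting at $\alpha_0$}.

In type A this says that $I$ lies on one side of $\alpha_0$, as claimed.
In the diagrams $D_n$, $E_6$ and $E_7$ every node with $n_i=1$ is an end
node. So $I$ is empty or consists of a single node with $n_i=1$. In the
diagram of $\kf_1$ these nodes are the two ends of $A_{n-1}$ for
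$\so^*(2n)$, the two spin nodes of $D_\ell$ for $\so(2\ell,2)$, and the
vector node of $D_5$ for $\mathfrak e_{6(-14)}$. For
$\mathfrak e_{7(-25)}$ there is none. This gives the stated
representations.

\emph{Case 2: $\g=\mathfrak{sp}(n,\R)$.} Here
$\Delta_n^+=\{\e_i+\e_j:i\le j\}$ and $\alpha_i=\e_i-\e_{i+1}$. The
roots $2\e_1$ and $\e_1+\e_{i+1}$, $i\in I$, are admissible, so by
\eqref{ineq} there are no others. But $\e_{i+1}+\e_{j+1}$ is admissible
if $i\ne j$ both lie in $I$, or if $i=j$ and $m_i\ge2$. Hence
$\sum m_i\le1$.

\emph{Case 3: $\g=\so(2\ell+1,2)$.} Here
$\Delta_n^+=\{\e_0\}\cup\{\e_0\pm\e_i:1\le i\le\ell\}$,
$\alpha_i=\e_i-\e_{i+1}$ for $i<\ell$, and $\alpha_\ell=\e_\ell$. The
root $\e_0+\e_1$ is admissible. Each $i\in I$ with $i<\ell$ contributes
two more, $\e_0+\e_{i+1}$ and $\e_0-\e_i$. Finally $\e_0$ is admissible
if $m_\ell\ge1$, and so is $\e_0-\e_\ell$ if $m_\ell\ge2$. Hence
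$I\subset\{\ell\}$ and $m_\ell\le1$.
\end{proof}

\subsection{$\g=\su(r+b,r)$}

After adjoining the scalar matrices we may take $K=U(r+b)\times U(r)$,
acting on $\p=M_{r+b,r}(\C)$ by $X\mapsto k_1Xk_2^{-1}$. Let $\af$
consist of the real diagonal matrices. Then
\[
M=\{(\diag(t,u),t): t\in U(1)^r,\ u\in U(b)\}.
\]
By Proposition~\ref{key} and Lemma~\ref{solve}, we need only consider
representations $\pi_p^\mu$ of a single factor $U(p)$. The image of $M$
in that factor is $U(1)^r\times U(p-r)$. So Theorem~\ref{list}(1)
follows from the next lemma. A \emph{gap} of $\mu$ is an index $i$ with
$\mu_i>\mu_{i+1}$.

\begin{lemma}\label{typeA}
The restriction of $\pi_p^\mu$ to $U(1)^r\times U(p-r)$ is always
multiplicity-free for $r=1$. For $r=2$ it is so exactly when $\mu$ has
at most one gap. For $r\ge3$ it is so exactly when $\pi_p^\mu$ is, up to
a character, $S^m(\C^p)$, its dual, or $\bigwedge^j\C^p$.
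\end{lemma}

\begin{proof}
The case $r=1$ is \eqref{interlace}. For $r=2$ the components are
indexed by chains $\xi\prec\eta\prec\mu$, and two of them are equivalent
exactly when they have the same $\xi$ and the same $|\eta|$. If $\mu$
has at most one gap, then $\eta$ has at most one free entry and is
determined by $|\eta|$. If $\mu$ has two gaps $i$ and $j$, lower either
the $i$-th or the $j$-th entry of $(\mu_1,\dots,\mu_{p-1})$ by one. This
gives two choices of $\eta$ with the same sum, and
$\xi=(\mu_2,\dots,\mu_{p-1})$ interlaces both.

Let $r\ge3$ and suppose that the restriction is multiplicity-free. By
the case $r=2$, applied to $U(p)$ and to $U(p-1)$, the weight $\mu$ and
every $\eta\prec\mu$ have at most one gap. Up to a character, then,
$\mu=(m^j,0^{p-j})$, where exponents denote repetition. If $m\ge2$ and
$2\le j\le p-2$, then $\eta=(m^{j-1},1,0^{p-j-1})$ has two gaps. Only
the stated representations remain, and they are multiplicity-free
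already under the diagonal torus.
\end{proof}

\subsection{$\g=\mathfrak{sp}(n,\R)$, $\so^*(2n)$ and $\so(n,2)$}

In all remaining types, Proposition~\ref{key} and Lemma~\ref{solve}
prove necessity, and for $E_7$ there is nothing more to show. For
sufficiency it is enough to find a subgroup of $M$ under which $\tau$ is
multiplicity-free.

For $Sp(n,\R)$ the group $U(n)$ acts on symmetric matrices by
$X\mapsto kXk^t$. Take the real diagonal matrices as $\af$. Then $M$
contains all $\diag(\pm1,\dots,\pm1)$, and this group acts on the
standard basis of $\bigwedge^j\C^n$ by distinct characters.

For $SO^*(2n)$ the group $U(n)$ acts in the same way on skew-symmetric
matrices. Let $\af$ be spanned by $E_{2j-1,2j}-E_{2j,2j-1}$,
$1\le j\le r=[n/2]$. Then $M\supset SU(2)^r$. Under this subgroup
$S^m(\C^n)$ is the sum of the pairwise inequivalent modules
$S^{i_1}(\C^2)\otimes\dots\otimes S^{i_r}(\C^2)$, where $\sum i_j=m$ for
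even $n$ and $\sum i_j\le m$ for odd $n$. The dual is then
multiplicity-free as well.

For $SO_0(n,2)$ the group $SO(n)\times SO(2)$ acts on $M_{n,2}(\R)$, and
we take $\af=\R E_{11}+\R E_{22}$. Then $M$ contains $SO(n-2)$ and the
element $m_0=(\diag(-I_2,I_{n-2}),-I_2)$. For even $n$ the
representation $(a,\dots,a,\pm a)$ stays irreducible under $\so(n-1)$,
so it is multiplicity-free under $\so(n-2)$. For odd $n$ the spin module
is the sum of two spin modules of $\so(n-2)$, on which the commuting
$\so(2)\subset\so(n)$ has weights $\pm\frac12$. A lift of $m_0$ acts on
the two summands by opposite scalars, and so it separates them.

\subsection{$\g=\mathfrak e_{6(-14)}$}

The compact roots are $\pm\e_i\pm\e_j$, $1\le i<j\le5$. The set
$\Delta_n^+$ consists of the weights $\zeta+\frac12(\pm1,\dots,\pm1)$
with an even number of minus signs, where $\zeta$ vanishes on
$\tf\cap\kf_1$. In particular
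\[
\gamma=\zeta+\tfrac12(1,1,1,1,1),\qquad
\alpha_0=\zeta+\tfrac12(-1,-1,-1,-1,1).
\]
These roots are strongly orthogonal and $r=2$, so we may let
$X_\gamma+X_{-\gamma}$ and $X_{\alpha_0}+X_{-\alpha_0}$ span $\af$. Then
$\mf^\C$ contains the algebra $\mathfrak{sl}(4,\C)$ with roots
$\e_i-\e_j$, $i,j\le4$. It also contains the element $H\in\tf^\C$ given
by
\[
\e_1(H)=\dots=\e_4(H)=0,\qquad \e_5(H)=1,\qquad \zeta(H)=-\tfrac12 .
\]
The central part of $H$ acts on $V_\tau$ by a scalar, which we ignore.

Accordingly, $\C^{10}$ has a basis $x_1,\dots,x_4,y_1,\dots,y_4,u,v$ in
which the $x_i$ span the standard module of $\mathfrak{sl}(4,\C)$, the
$y_i$ span its dual, and $H$ acts by $0$ on these, by $1$ on $u$ and by
$-1$ on $v$. We have
\[
\bigoplus_{m\ge0}\mathcal H^m(\C^{10})\cong\C[x,y,u,v]/(x\cdot y+uv).
\]
Both $x\cdot y+uv$ and $x\cdot y$ are non-zero quadratic invariants of
$\mathfrak{sl}(4,\C)+\C H$, so the quotients by them have the same
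graded character. The part $\mathcal H^{a,b}$ of $\C[x,y]/(x\cdot y)$ of
bidegree $(a,b)$ is irreducible with highest weight $(a,0,0,-b)$.
Indeed, by \eqref{prv} the highest weights of
$S^a(\C^4)\otimes S^b(\C^4)'$ are $(a-k,0,0,k-b)$,
$0\le k\le\min(a,b)$, each occurring once. Therefore
\[
\mathcal H^m(\C^{10})\cong
\bigoplus_{a+b+c+d=m}\mathcal H^{a,b}\,u^cv^d .
\]
The action of $\mathfrak{sl}(4,\C)$ on a summand determines $a$ and $b$,
and the action of $H$ determines $c-d$. So the summands are pairwise
inequivalent, and Theorem~\ref{list} is proved. \qed

\begin{remark}\label{correction}
For $E_{6(-14)}$, \cite[Theorem 3.1(5)]{HZZ} lists the two half-spin
representations. Up to characters these are $\p^+$ and $\p^-$. Each of
them contains two independent $M$-fixed vectors, $X_{\pm\gamma}$ and
$X_{\pm\alpha_0}$, so neither is multiplicity-free. The spaces
$\mathcal H^m(\C^{10})$ are discarded in \cite{HZZ} because the trivial
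representation of $[\mf,\mf]$ occurs in them more than once. These
copies are the lines $\C u^cv^d$, and $H$ separates them.

The other differences between the two lists are minor. The duals in
(1)(c) appear in the proof in \cite{HZZ} but not in the statement. The
condition $n\ge4$ in (3) is needed because $\so^*(6)\cong\su(3,1)$.
\end{remark}

\section{Multiplicities, eigenfunctions and eigenvalues}

From now on $\tau|_M$ is multiplicity-free. We write
$V_\tau=\bigoplus U_\sigma$ for its decomposition under $M$ and
$P_\sigma$ for the projections. The list itself will not be used.

\subsection{Finite-dimensional representations in
$C^\infty(G/K,V_\tau)$}

\begin{proposition}\label{unique}
Up to a scalar, each $W_\lambda$ admits at most one $G$-map
$F:W_\lambda\to C^\infty(G/K,V_\tau)$.
\end{proposition}

\begin{proof}
The map $P:w\mapsto F(w)(1)$ is $K$-equivariant, and it determines $F$
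through $F(w)(g)=P(g^{-1}w)$. Since $G=KAN$, the $K$-translates of
$W_\lambda^N$ span $W_\lambda$. So $P$ is determined by its restriction
to $W_\lambda^N$. This restriction lies in
$\Hom_M(\sigma_\lambda,\tau)$, which has dimension at most one.
\end{proof}

\subsection{The eigenvalues and their invariance}

For $\kappa\in(\af^\C)'$ and $v\in V_\tau$ put
\[
f_{\kappa,v}(nak)=a^\kappa\tau(k)^{-1}v .
\]
These are all the sections satisfying $f(nag)=a^\kappa f(g)$, and left
translation by $m\in M$ takes $f_{\kappa,v}$ to $f_{\kappa,\tau(m)v}$.
An operator $D\in\mathcal D^G(G/K,V_\tau)$ commutes with left
translations, so it acts on this space of sections through an element of
$\End_MV_\tau$. We can therefore define scalars by
\begin{equation}\label{omega}
Df_{\kappa,v}=\omega(D)(\sigma,\kappa)\,f_{\kappa,v},\qquad
v\in U_\sigma .
\end{equation}
Evaluation at the identity shows that $\omega(D)(\sigma,\kappa)$ is a
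polynomial in $\kappa$.

Its invariance comes from the following lemma of Harish-Chandra, whose
proof we recall.

\begin{lemma}\label{abel}
Let $\psi\in C_c(G)$ be invariant under conjugation by $K$. Then the
function
\[
\mathcal A\psi(ma)=a^\rho\int_N\psi(man)\,dn
\]
on $MA$ is invariant under conjugation by $M'$.
\end{lemma}

\begin{proof}
By continuity it suffices to consider $h=ma$ with $a$ regular. We use
two standard integration formulas \cite[Chapters V and X]{Kn}. The map
$n\mapsto h^{-1}nhn^{-1}$ is a diffeomorphism of $N$ with constant
Jacobian $J(h)=|\det(\Ad(h^{-1})-1)|_\nf|$, and $dk\,dn$ is an invariant
measure on $G/A\cong K\times N$. They give
\[
\mathcal A\psi(h)=a^\rho J(h)\int_{G/A}\psi(xhx^{-1})\,dx .
\]
The integral is $M'$-invariant because $x\mapsto xw$ preserves the
measure on $G/A$ for $w\in M'$. The factor in front is invariant as
well. Indeed, $\g/(\mf+\af)\cong\nf\oplus\nf'$ as an $MA$-module, so
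$(a^\rho J(h))^2$ is the absolute value of the determinant of $\Ad(h)-1$
on $\g/(\mf+\af)$.
\end{proof}

\begin{theorem}\label{eigen}
Let $D\in\mathcal D^G(G/K,V_\tau)$.

\textup{(1)} If $F:W_\lambda\to C^\infty(G/K,V_\tau)$ is a non-zero
$G$-map, then $\sigma_\lambda\subset\tau|_M$ and
$DF=\omega(D)(\sigma_\lambda,-\lambda|_\af)F$. The polynomial
$\omega(D)(\sigma_\lambda,\cdot)$ is determined by the eigenvalues of
$D$ on those $W_{\lambda'}\subset C^\infty(G/K,V_\tau)$ which have
$\sigma_{\lambda'}=\sigma_\lambda$.

\textup{(2)} For all $\sigma\subset\tau|_M$, $\nu\in(\af^\C)'$ and
$s\in W$,
\[
\omega(D)(\sigma,\nu+\rho)=\omega(D)(s\cdot\sigma,s\cdot\nu+\rho).
\]
\end{theorem}

\begin{proof}
(1) Put $\kappa=-\lambda|_\af$. For $w\in W_\lambda^N$ the formula
$F(w)(g)=P(g^{-1}w)$ gives $F(w)=f_{\kappa,Pw}$, and $P$ maps
$W_\lambda^N$ onto $U_{\sigma_\lambda}$. These vectors $w$ generate
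$W_\lambda$, so the first assertion follows from \eqref{omega}.

Now take any irreducible finite-dimensional $G$-module with a
$K$-invariant inner product, and in it an $N$-fixed unit vector $e$ of
$\af$-weight $\eta$. The function $g\mapsto\|g^{-1}e\|^2$ has the value
$a^{-2\eta}$ at $nak$, and its left translates span a finite-dimensional
space. Multiplying by it, we see that the sections $f_{\kappa-2\eta,v}$,
$v\in U_{\sigma_\lambda}$, generate a finite-dimensional $G$-module.
They project to $N$-fixed vectors in each irreducible summand. Hence
there is a summand $W_{\lambda'}$ with
$\sigma_{\lambda'}=\sigma_\lambda$ and
$\lambda'|_\af=\lambda|_\af+2\eta$. The weights $\eta$ include the
restrictions to $\af$ of all dominant elements of the root lattice.
These are Zariski dense in $(\af^\C)'$, which proves the second
assertion.

(2) Consider functions $\phi\in C_c^\infty(G,\End V_\tau)$ with
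\[
\phi(k_1gk_2)=\tau(k_2)^{-1}\phi(g)\tau(k_1)^{-1}.
\]
Applying $D$ to the sections $\phi(\cdot)v$ gives a function $D\phi$ of
the same kind. Put
\[
\widehat\phi(\nu)=\int_A\int_N a^{\rho-\nu}\phi(an)\,dn\,da,\qquad
c_\phi(\sigma,\nu)=\tr\bigl(P_\sigma\widehat\phi(\nu)\bigr).
\]
A change of variables shows that
\[
\int_A\int_N a^{\rho-\nu}\phi(ang)v\,dn\,da
=f_{\nu+\rho,\,\widehat\phi(\nu)v}(g).
\]
We apply $D$ under the integral sign and use \eqref{omega}. This gives
\begin{equation}\label{multiplier}
c_{D\phi}(\sigma,\nu)=\omega(D)(\sigma,\nu+\rho)\,c_\phi(\sigma,\nu).
\end{equation}

Next, $P_\sigma=\dim\sigma\int_M\tr\sigma(m)\,\tau(m)^{-1}dm$, and
$\psi=\tr\phi$ is invariant under conjugation by $K$. Hence
\[
c_\phi(\sigma,\nu)=\dim\sigma\int_M\int_A
\tr\sigma(m)\,a^{-\nu}\,\mathcal A\psi(ma)\,da\,dm .
\]
By Lemma~\ref{abel}, $c_\phi(s\cdot\sigma,s\cdot\nu)=c_\phi(\sigma,\nu)$,
and the same holds for $c_{D\phi}$.

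In view of \eqref{multiplier}, it remains to find, for given $\sigma$
and $\nu$, a function $\phi$ with $c_\phi(\sigma,\nu)\ne0$. Take
$\phi(k\exp X)=\chi(X)\tau(k)^{-1}$, where $\chi\ge0$ is a smooth
$K$-invariant function on $\p$ with $\chi(0)>0$ and small support. Then
$\phi|_{AN}$ is supported near the identity. So the real part of
$a^{\rho-\nu}\tr(P_\sigma\phi(an))$ is non-negative, and it is positive
at the identity. Thus $c_\phi(\sigma,\nu)\ne0$.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\begin{remark}
Our $\sigma_\lambda$ and $\omega(D)$ agree with those of \cite{HZZ}. The
central element $\exp(\pi Z)$ of $K$ acts on $\p$ by $-1$. It represents
$-1\in W$, commutes with $M$, and conjugates $N$ to the opposite group
$\overline N$. So $\sigma_\lambda$ is also the $M$-type of the
$\overline N$-fixed vectors, which is the definition used there. The
Poisson--Szeg\H o transform of $f:K\to U_\sigma$ with parameter $\nu$
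is, up to a constant,
\[
x\mapsto\int_K f_{\rho-\nu,\,f(k)}(k^{-1}x)\,dk .
\]
By \eqref{omega} it is an eigenfunction of $D$ with eigenvalue
$\omega(D)(\sigma,\rho-\nu)$. By Theorem~\ref{eigen}(2) with $s=-1$,
this equals $\omega(D)(\sigma,\nu+\rho)$, as in \cite[Section 4]{HZZ}.
\end{remark}

\end{document}
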